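\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bfa}{\mathbf a}
\newcommand{\del}{\partial}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Tian--Yau metrics: \\ Fredholm theory by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazzeo and Zhu that the Laplacian of a four-dimensional
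Tian--Yau metric is Fredholm on polynomially weighted Sobolev spaces, for every nonindicial weight
and every real order. Apart from standard elliptic regularity, it uses one integration by parts, one
Fourier transform on the line, and duality. The metric need only approach its model like $r^{-\mu}$
for some $\mu>4$, and the theorem can fail for every $\mu<4$.
\end{abstract}

\section{Introduction}
An ALH* space is a gravitational instanton whose end is swept out by a family of three-dimensional
nilmanifolds, parametrized by a half-line with coordinate $r$. The first examples are due to Tian and
Yau \cite{TY}, and they appear as bubbles when Ricci-flat metrics on the K3 surface collapse
\cite{HSVZ}. Each nilmanifold is a circle bundle over a torus, and as $r\to\infty$ the circle shrinks
while the torus grows. There are therefore three length scales on the end. Correspondingly, the
Laplacian has size $r^{-3}$ on functions of $r$ alone, size $r^{-1}$ on the remaining circle-invariant
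functions, and size $r$ on functions with mean zero on the circles.

Mazzeo and Zhu \cite[Theorem 1]{MZ} turned this picture into a Fredholm theorem. With $x=1/r$, it
states that for $c\neq-2,-1$ and all $\sigma\in\RR$ the Laplacian is Fredholm as an operator
\begin{equation}\label{e:MZ}
x^cH^{\sigma+2}_\bfa\longrightarrow
\Pi_\theta^\perp x^{c-1}H^\sigma_\bfa\oplus\Pi_\theta\Pi_y^\perp x^{c+1}H^\sigma_\bfa
\oplus\Pi_y\Pi_\theta x^{c+3}H^\sigma_\bfa .
\end{equation}
The notation is recalled below. Their proof builds parametrices in three pseudodifferential calculi,
following Grieser and Hunsicker \cite{GH1,GH2}. The authors also point to separation of variables as a
more classical route for scalar equations. That method was developed on these ends in \cite{HSVZ,SZ1}
and applied with polynomial weights in \cite{Chen}. It rests on estimates for special functions which
are uniform in the eigenvalue, followed by a summation over all modes. Salm \cite{Salm} has a Fredholm
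theory for ALH* ends based on a priori estimates, but with weights $e^{\delta r}$, and polynomial
weights lie at the value $\delta=0$ which is excluded there.

Our goal is to prove \eqref{e:MZ} with neither a parametrix nor an eigenfunction expansion. On two of
the three components the cross-section has a spectral gap, and a single integration by parts gives the
required $L^2$ estimate for every weight. On the third, the Laplacian is an Euler operator. These
estimates show that the kernel is finite dimensional. If each component is allowed its own weight, the
transposed problem is of the same kind, so they also show that the cokernel is finite dimensional.

The ingredients are classical. The integration by parts is Agmon's \cite{Ag}, and its use for weighted
Fredholm estimates appears in Lee \cite{Lee}. The treatment of the Euler operator is the simplest case
of Lockhart--McOwen \cite{LM}. The scheme of giving different components different weights, working on
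the maximal domain and then dualizing is that of Minerbe \cite[\S2]{Mi} and Biquard--Minerbe
\cite[Appendix A]{BM}, who use it with two components on ends whose fibers have bounded size. What we
add is that this scheme, with a suitable self-dual family of triple weights, gives all of \eqref{e:MZ}.

The statement \eqref{e:MZ} needs a word of interpretation, since the Laplacian does not map the whole of
the left side into the right side (see the remark in \S3). One may keep the spaces as written and take as
domain those $u$ for which $\Delta u$ lies in the target. Or one may measure two of the components in
$b$- and cusp Sobolev norms, as in \cite[Propositions 2 and 3]{MZ}. We prove both versions, in
Theorems~\ref{t:main} and~\ref{t:split}, and recover the expansion of harmonic functions
\cite[Corollary 1]{MZ}. We do not treat the operators on differential forms studied in \cite{MZ}.

The next two sections fix the geometry and the function spaces. Section 4 contains the proof. The last
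section deals with the second version of the theorem and with the rate of convergence of the metric.

\section{Asymptotic geometry of the end}

\noindent{\bf The model metric.}
Let $Y$ be a principal bundle with fiber $\bS^1=\RR/2\pi\mathbb Z$ over a flat torus $\bT^2$, and let
$\Theta$ be a connection form with constant curvature. Write $\del_\theta$ for the generator of the
circle action, $X_1,X_2$ for the horizontal lifts of a parallel orthonormal frame on $\bT^2$, and $dY$
for the volume form of $g_{\bT^2}+\Theta^2$. Let $M$ be a $4$-manifold with end
$\calU=(R,\infty)_r\times Y$, where $R\geq1$. Fix a metric $g_0$ on $M$ which is of Gibbons--Hawking
form on $\calU$:
\[
g_0=r\,(dr^2+g_{\bT^2})+r^{-1}\Theta^2 .
\]
(The constant $\beta$ in \cite{MZ} is removed by rescaling.) On $\calU$ its volume form and Laplacian are
\begin{equation}\label{e:lap}
dV_0=r\,dr\,dY,\qquad r\Delta_0=\del_r^2+X_1^2+X_2^2+r^2\del_\theta^2 .
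\end{equation}
Let $x:M\to(0,1]$ be smooth, equal to $1$ outside $\{r>2R\}$, a function of $r$ on $\calU$, and equal to
$1/r$ for $r\geq3R$. Fix also a cutoff $\chi(r)$, with values in $[0,1]$, which is supported in $\{r>3R\}$ and
equals $1$ for large $r$.

\medskip
\noindent{\bf Metrics asymptotic to the model.}
The conformal metric $g_\bfa=x^{-1}g_0$ has the orthonormal frame
\[
x\del_r=-x^3\del_x,\qquad xX_1,\qquad xX_2,\qquad\del_\theta
\]
for $r\geq3R$. Let $\calB$ denote the smooth functions on $M$ which are bounded together with all their
iterated derivatives along this frame. Let $\Diff^m_\bfa$ denote the differential operators of order at
most $m$ on $M$ which, on the end, are polynomials in this frame with coefficients in $\calB$.

We consider metrics $g$ on $M$ such that, in the $g_0$-orthonormal frame $x^{-1/2}\{x\del_r,xX_1,xX_2,\del_\theta\}$,
\begin{equation}\label{e:hyp}
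\text{the components of $g-g_0$ lie in $x^\mu\calB$.}
\end{equation}
Until the final remark of the paper we assume that $\mu>4$. The Tian--Yau metrics of \cite[\S2]{MZ} approach $g_0$
exponentially with all derivatives, so they satisfy \eqref{e:hyp} for every $\mu$.

Write $\Delta=\Delta_g$ and $dV_g=J\,dV_0$, so that $J-1\in x^\mu\calB$. The transpose of $\Delta$ with
respect to $dV_0$ is $\Delta^t=J\Delta J^{-1}$. From now on, $P$ stands for either $\Delta$ or $\Delta^t$.
All that we use about $P$ is that $xP$ and $x\Delta_0$ are elements of $\Diff^2_\bfa$, uniformly elliptic
with respect to $g_\bfa$, and that
\begin{equation}\label{e:error}
P-\Delta_0\in x^{\mu-1}\Diff^2_\bfa .
\end{equation}
These facts follow from \eqref{e:hyp} by writing the Laplacian in the frame above.

\section{Function spaces}

\noindent{\bf $\bfa$-Sobolev spaces.}
Functions are real valued, $L^2=L^2(M,dV_0)$, and $\langle\cdot,\cdot\rangle$ is the corresponding pairing.
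For an integer $k\geq0$, $H^k_\bfa$ consists of those $u$ with $\Diff^k_\bfa u\subset L^2$. The spaces
$H^\sigma_\bfa$, $\sigma\in\RR$, are defined by duality and interpolation. They are unchanged if $dV_0$ is
replaced by $dV_g$. We write $\|u\|_{\sigma,\nu}=\|x^{-\nu}u\|_{H^\sigma_\bfa}$ for the norm of
$x^\nu H^\sigma_\bfa$.

The metric $g_\bfa$ has bounded geometry: its frame has brackets with coefficients in $\calB$, and at
infinity it converges to $\RR^3\times\bS^1$. Since $dV_0=x^2dV_{g_\bfa}$, our spaces are the usual Sobolev
spaces of $(M,g_\bfa)$ multiplied by a power of $x$, and conjugation by such a power preserves
$\Diff^m_\bfa$ and principal symbols. We may therefore use the following standard facts
\cite[Appendix 1]{Sh}, \cite[Chapter 7]{Tr}, valid for all real $\sigma,\tau,\nu$.
\begin{itemize}
\item[i)] The dual of $H^\sigma_\bfa$ is $H^{-\sigma}_\bfa$, and $\Diff^m_\bfa$ maps
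$x^\nu H^{\sigma+m}_\bfa$ boundedly to $x^\nu H^\sigma_\bfa$.
\item[ii)] The inclusion $H^\sigma_\bfa\subset x^{-\epsilon}H^\tau_\bfa$ is compact if $\sigma>\tau$ and
$\epsilon>0$.
\item[iii)] Let $Q$ be $P$ or $\Delta_0$. If $u\in x^\nu H^\tau_\bfa$ and $Qu\in x^{\nu-1}H^\sigma_\bfa$,
then $u\in x^\nu H^{\sigma+2}_\bfa$ and
\begin{equation}\label{e:ell}
\|u\|_{\sigma+2,\nu}\leq C\big(\|Qu\|_{\sigma,\nu-1}+\|u\|_{\tau,\nu}\big).
\end{equation}
\end{itemize}
The last is just the interior elliptic estimate for $xQ$, summed over a uniformly locally finite cover by
balls of fixed size.

\medskip
\noindent{\bf The three components.}
On $\calU$, let $\Pi_\theta$ be the average over the circles and $\Pi_y$ the further average over
$\bT^2$. Set
\[
\Pi_0=\Pi_y\Pi_\theta,\qquad\Pi_1=\Pi_y^\perp\Pi_\theta=\Pi_\theta-\Pi_0,\qquad
\Pi_2=\Pi_\theta^\perp=I-\Pi_\theta,
\]
and write $u_j=\chi\Pi_ju$, so that $u=(1-\chi)u+u_0+u_1+u_2$. These orthogonal projections commute with
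$\del_r,X_1,X_2,\del_\theta$ and with functions of $r$. Hence they commute with $\Delta_0$, and they are
bounded in each norm $\|\cdot\|_{\sigma,\nu}$ on functions supported in $\{r\geq3R\}$.

\medskip
\noindent{\bf Triple weights.}
For $w=(w_0,w_1,w_2)\in\RR^3$, define the operator $x^w$ to be $\sum_jx^{w_j}\Pi_j$ on $\calU$ and the
identity outside $\{r>2R\}$. It is symmetric, with inverse $x^{-w}$. A real number $\nu$ is identified with
$(\nu,\nu,\nu)$. The space $x^wH^\sigma_\bfa$ has dual $x^{-w}H^{-\sigma}_\bfa$, and its norm satisfies
\[
\|u\|_{\sigma,w}:=\|x^{-w}u\|_{H^\sigma_\bfa}\ \asymp\
\|(1-\chi)u\|_{\sigma,0}+\sum_j\|u_j\|_{\sigma,w_j}.
\]
Given $w$, define the target weight $w'$ and the dual weight $w^*$ by
\[
w_j'=w_j+3-2j,\qquad w^*=-w' .
\]
When $w=(c,c,c)$, the right side of \eqref{e:MZ} is precisely $x^{w'}H^\sigma_\bfa$. We call $w$
{\it admissible} if
\[
w_0\notin\{-2,-1\}\qquad\mbox{and}\qquad0\leq w_j-w_0\leq2j\quad(j=1,2).
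\]
This holds for $w=(c,c,c)$ when $c\neq-2,-1$. For admissible $w$ we have
\begin{equation}\label{e:order}
w_0-1\leq w_j-1\leq w_j'\leq w_0+3 .
\end{equation}
Moreover $w_0^*=-3-w_0$ and $w_j^*-w_0^*=2j-(w_j-w_0)$, so
\begin{equation}\label{e:dual}
\text{$w^*$ is admissible whenever $w$ is, and $(w^*)'=-w$.}
\end{equation}
Finally, we define the domain
\[
\calD^\sigma_w(P)=\{u\in x^wH^{\sigma+2}_\bfa:\ Pu\in x^{w'}H^\sigma_\bfa\},
\]
which is a Banach space with the graph norm $\|u\|_{\sigma+2,w}+\|Pu\|_{\sigma,w'}$.

\begin{remark}
The condition on $Pu$ is not automatic. The function $u=\chi\,r^{-c-2}\sin(r^2)$ lies in $x^cH^s_\bfa$ for
every $s$, but $\Delta_0u=-4r^{-c-1}\sin(r^2)+\calO(r^{-c-3})$ does not lie in $x^{c+3}L^2$.
\end{remark}

\section{Estimates for the Laplacian}

\noindent{\bf The model operator.}
The following proposition is the only place where the precise form of $\Delta_0$ enters.

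\begin{proposition}\label{p:model}
Let $u=\Pi_ju\in H^2_\loc$ be supported in $\{r\geq3R\}$, and suppose that $\Delta_0u\in x^{c+3-2j}L^2$.
\begin{itemize}
\item[a)] If $j=0$, $c\neq-2,-1$ and $u\in x^cL^2$, then $\|u\|_{0,c}\leq C\|\Delta_0u\|_{0,c+3}$.
\item[b)] If $j=1$ or $2$, $c\in\RR$ and $u\in x^{c-1}L^2$, then $u\in x^cL^2$ and
\[
\|u\|_{0,c}\leq C\big(\|\Delta_0u\|_{0,c+3-2j}+\|u\|_{0,c-1}\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
a) Here $u$ depends only on $r$. Put $t=\log r$ and $v=r^{c+1}u$, extended by zero to $\RR_t$. Then
\[
r^{c+4}\Delta_0u=r^{c+1}\del_t(\del_t-1)u=(\del_t-c-1)(\del_t-c-2)v .
\]
Since $dV_0=r^2dt\,dY$, the norms of $v$ and of this function in $L^2(\RR_t)$ are $\|u\|_{0,c}$ and
$\|\Delta_0u\|_{0,c+3}$, up to the same constant factor. The Fourier multiplier $(i\xi-c-1)(i\xi-c-2)$ has
modulus at least $|c+1|\,|c+2|$, so the estimate follows from Plancherel's theorem.

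b) The Poincar\'e inequality, on $\bT^2$ when $j=1$ and on the circles when $j=2$, gives a constant
$\kappa>0$ such that on each cross-section
\[
\int_Y\big(|X_1u|^2+|X_2u|^2+r^2|\del_\theta u|^2\big)\,dY\geq\kappa\,r^{2j-2}\int_Yu^2\,dY .
\]
Let $\varphi(r)$ be smooth and vanish for large $r$. Multiply $-r\Delta_0u$ by $\varphi^2u$ and integrate by
parts using \eqref{e:lap}. Since
$\del_ru\,\del_r(\varphi^2u)=|\del_r(\varphi u)|^2-(\del_r\varphi)^2u^2$, we obtain
\[
-\int\varphi^2u\,\Delta_0u\,dV_0\geq\int\big(\kappa\,r^{2j-2}\varphi^2-(\del_r\varphi)^2\big)u^2\,dr\,dY .
\]
Choose $\varphi=r^{c+3/2-j}\eta_S$, where $\eta_S(r)=\eta(r/S)$ and $\eta\in\calC_0^\infty(\RR)$ equals $1$ near
$0$. Then $r^{2j-2}\varphi^2=r^{2c+1}\eta_S^2$, and since $j\geq1$ we have $(\del_r\varphi)^2\leq Cr^{2c-1}$
uniformly in $S$. By the Cauchy--Schwarz inequality,
\[
\kappa\|\eta_Su\|_{0,c}^2\leq C\|\eta_Su\|_{0,c}\,\|\Delta_0u\|_{0,c+3-2j}+C\|u\|_{0,c-1}^2 .
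\]
This bounds $\|\eta_Su\|_{0,c}$ by the right side of the asserted estimate. Now let $S\to\infty$.
\end{proof}

\medskip
\noindent{\bf The cross-terms.}
The operator $P$ does not commute with the projections. To measure the failure, set
$F=[\Delta_0,\chi]-\chi(P-\Delta_0)$. By \eqref{e:error} this lies in $x^{\mu-1}\Diff^2_\bfa$, and its
coefficients are supported in $\{r>3R\}$. Since $\Delta_0(\chi u)=\chi Pu+Fu$, we have
\begin{equation}\label{e:comp}
\Delta_0u_j=(Pu)_j+\Pi_jFu .
\end{equation}
Fix an admissible $w$, and let $\epsilon=\min\{1,\mu-4\}>0$.

\begin{lemma}\label{l:cross}
Let $\sigma,\tau\in\RR$. If $u\in x^{w-\epsilon}H^\tau_\bfa$ and $Pu\in x^{w'}H^\sigma_\bfa$, then
\[
\|\Delta_0u_j\|_{\sigma,w_j'}\leq C\big(\|Pu\|_{\sigma,w'}+\|u\|_{\tau,w-\epsilon}\big),\qquad j=0,1,2.
\]
\end{lemma}

\begin{proof}
By \eqref{e:order}, $u\in x^{w_0-\epsilon}H^\tau_\bfa$ and $Pu\in x^{w_0-1}H^\sigma_\bfa$. Thus \eqref{e:ell},
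with $\nu=w_0-\epsilon$, bounds $\|u\|_{\sigma+2,w_0-\epsilon}$ by the right side. The operator $F$ maps
$x^{w_0-\epsilon}H^{\sigma+2}_\bfa$ into $x^{w_0-\epsilon+\mu-1}H^\sigma_\bfa$, and
$w_0-\epsilon+\mu-1\geq w_0+3\geq w_j'$. The claim now follows from \eqref{e:comp}.
\end{proof}

This has two consequences, a regularity statement and an $L^2$ estimate.

\begin{proposition}\label{p:reg}
Let $\sigma,\tau\in\RR$. If $u\in x^wH^\tau_\bfa$ and $Pu\in x^{w'}H^\sigma_\bfa$, then
$u\in x^wH^{\sigma+2}_\bfa$ and
\[
\|u\|_{\sigma+2,w}\leq C\big(\|Pu\|_{\sigma,w'}+\|u\|_{\tau,w}\big).
\]
\end{proposition}

\begin{proof}
To control $(1-\chi)u$, apply \eqref{e:ell} to $u$ with $Q=P$ and $\nu=w_0$. To control $u_j$, apply it to
$u_j$ with $Q=\Delta_0$ and $\nu=w_j$, and use Lemma~\ref{l:cross} together with $w_j'\geq w_j-1$.
\end{proof}

\begin{proposition}\label{p:L2}
If $u\in x^wL^2$ and $Pu\in x^{w'}L^2$, then
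\[
\|u\|_{0,w}\leq C\big(\|Pu\|_{0,w'}+\|u\|_{0,w-\epsilon}\big).
\]
\end{proposition}

\begin{proof}
We have $u\in H^2_\loc$ by \eqref{e:ell}. Apply Proposition~\ref{p:model} to $u_j$ with $c=w_j$, and bound
$\|\Delta_0u_j\|_{0,w_j'}$ by Lemma~\ref{l:cross} with $\sigma=\tau=0$. The remaining terms,
$\|u_j\|_{0,w_j-1}$ and $\|(1-\chi)u\|_{0,0}$, are at most $C\|u\|_{0,w-\epsilon}$.
\end{proof}

\medskip
\noindent{\bf The Fredholm property.}
We recall a standard lemma, cf.\ \cite[Proposition 19.1.3]{Ho}. Let $T$ be a bounded operator and $K$ a
compact operator on a Banach space $\calD$, with values in Banach spaces, and suppose that
$\|u\|_{\calD}\leq C(\|Tu\|+\|Ku\|)$ for all $u$. Then $\ker T$ is finite dimensional and
$\mathrm{dist}(u,\ker T)\leq C'\|Tu\|$.

\begin{theorem}\label{t:main}
Let $g$ satisfy \eqref{e:hyp} for some $\mu>4$. For every admissible $w$ and every $\sigma\in\RR$,
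\[
\Delta:\calD^\sigma_w(\Delta)\longrightarrow x^{w'}H^\sigma_\bfa
\]
is Fredholm. In particular, for $c\in\RR\setminus\{-2,-1\}$ the operator \eqref{e:MZ} is Fredholm on its
maximal domain.
\end{theorem}

\begin{proof}
Let $m\geq0$. Proposition~\ref{p:reg} with $\tau=0$, followed by Proposition~\ref{p:L2}, gives
\[
\|u\|_{m+2,w}\leq C\big(\|Pu\|_{m,w'}+\|u\|_{0,w-\epsilon}\big),\qquad u\in\calD^m_w(P).
\]
The inclusion $x^wH^{m+2}_\bfa\subset x^{w-\epsilon}L^2$ is compact. Hence the kernel $\calN_w(P)$ of $P$ in
$\calD^m_w(P)$ is finite dimensional, and
\begin{equation}\label{e:closed}
\inf_{n\in\calN_w(P)}\|u-n\|_{m+2,w}\leq C\|Pu\|_{m,w'},\qquad u\in\calD^m_w(P).
\end{equation}
By Proposition~\ref{p:reg}, the kernel of $P$ in $\calD^\sigma_w(P)$ is the same for all real $\sigma$. This
settles the kernel.

For the range, choose $m\geq0$ with $-m-2\leq\sigma$. Every $f\in x^{w'}H^\sigma_\bfa$ then lies in
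$x^{w'}H^{-m-2}_\bfa$, which is the dual of $x^{w^*}H^{m+2}_\bfa$. By \eqref{e:dual}, the first part of the
proof applies to $\Delta^t$ and $w^*$. Suppose that $f$ annihilates the finite dimensional space
$\calN_{w^*}(\Delta^t)$. Then \eqref{e:closed} gives
\[
|\langle f,v\rangle|\leq C\|f\|_{\sigma,w'}\,\|\Delta^tv\|_{m,-w},\qquad v\in\calC_0^\infty(M).
\]
Thus $\Delta^tv\mapsto\langle f,v\rangle$ is a well-defined bounded functional on a subspace of
$x^{-w}H^m_\bfa$. By the Hahn--Banach theorem there is $u\in x^wH^{-m}_\bfa$ with
$\langle u,\Delta^tv\rangle=\langle f,v\rangle$ for all such $v$, that is, $\Delta u=f$. By
Proposition~\ref{p:reg}, $u\in\calD^\sigma_w(\Delta)$. The range therefore contains a closed subspace of finite
codimension, so it is itself closed and of finite codimension.
\end{proof}

\begin{corollary}
Suppose that \eqref{e:hyp} holds for every $\mu$. If $u\in x^cH^\sigma_\bfa$ and $\Delta u=0$, then
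$u=\alpha x^{-1}+\beta+\calO(x^\infty)$, with all derivatives. The constant $\alpha$ vanishes unless $c<-2$,
and $\beta$ vanishes unless $c<-1$.
\end{corollary}

\begin{proof}
By \eqref{e:ell}, $u\in x^cH^s_\bfa$ for all $s$, so by \eqref{e:comp}, $\Delta_0u_j\in x^NH^s_\bfa$ for all
$N$ and $s$. Repeated use of Proposition~\ref{p:model}\,b), and then \eqref{e:ell}, puts $u_1$ and $u_2$ in all
of these spaces as well. By Sobolev embedding, $u_1$, $u_2$ and $\del_r^2u_0=r\Delta_0u_0$ decay rapidly with
all derivatives. Integrating twice gives the expansion. Finally, $x^\gamma\in x^cL^2$ if and only if
$\gamma>c+1$.
\end{proof}

\section{Split Sobolev spaces and the rate of convergence}

\noindent{\bf Split spaces.}
We now turn to the second reading of \eqref{e:MZ}. The component $u_0$ is a function on the line $\RR_t$,
$t=\log r$, and $u_1$ is a function on the cylinder $\RR_r\times\bT^2$. Their $b$- and cusp Sobolev norms with
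respect to $dV_0$ are
\[
\|u_0\|_{H^\sigma_b}=\|ru_0\|_{H^\sigma(\RR_t)},\qquad
\|u_1\|_{H^\sigma_c}=\|r^{1/2}u_1\|_{H^\sigma(\RR_r\times\bT^2)} .
\]
In the spirit of \cite{GH2}, let $H^\sigma_\spl$ consist of those $u$ for which
\[
\big((1-\chi)u,\ u_0,\ u_1,\ u_2\big)\in H^\sigma_\bfa\oplus H^\sigma_b\oplus H^\sigma_c\oplus H^\sigma_\bfa .
\]
This embedding has the left inverse $(v,v_0,v_1,v_2)\mapsto\phi v+\sum\tilde\chi\Pi_jv_j$, where $\phi$ and
$\tilde\chi(r)$ are cutoffs like $1-\chi$ and $\chi$ which equal $1$ on their respective supports. The various
norms are equivalent on compact sets, so both maps and their transposes are bounded in every order. Hence
the split spaces form an interpolation scale, with $H^0_\spl=L^2$ and $(H^\sigma_\spl)^*=H^{-\sigma}_\spl$.

Each of $r\del_r$, $\del_r$, $X_i$ lies in $x^{-2}\Diff^1_\bfa$, so
$x^{2k}H^k_\bfa\subset H^k_\spl\subset H^k_\bfa$ for integers $k\geq0$. By duality and interpolation,
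\begin{equation}\label{e:incl}
x^{2k}H^s_\bfa\subset H^s_\spl\subset x^{-2k}H^s_\bfa,\qquad|s|\leq k .
\end{equation}

\begin{theorem}\label{t:split}
Let $g$ satisfy \eqref{e:hyp} for every $\mu$. For every admissible $w$ and every $\sigma\in\RR$,
\[
\Delta:x^wH^{\sigma+2}_\spl\longrightarrow x^{w'}H^\sigma_\spl
\]
is bounded and Fredholm.
\end{theorem}

\begin{proof}
By \eqref{e:incl} and the hypothesis on $g$, the maps $\Pi_jF$ are bounded from $x^\nu H^{\sigma+2}_\bfa$ to
$x^{w'}H^\sigma_\spl$ for every $\nu$. On the three components, the operator $r^{3-2j}\Delta_0$ equals
\[
\del_t^2-\del_t\ \ (j=0),\qquad\del_r^2+\Delta_{\bT^2}\ \ (j=1),\qquad x\Delta_0\ \ (j=2).
\]
These are uniformly elliptic with bounded coefficients on the line, the cylinder and $(M,g_\bfa)$,
respectively, and remain so on the end after conjugation by a power of $r$. Boundedness of $P$ now follows
from \eqref{e:comp} and \eqref{e:incl}.

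We claim that Proposition~\ref{p:reg} holds for the split spaces. Let $u\in x^wH^\tau_\spl$ and
$Pu\in x^{w'}H^\sigma_\spl$. By \eqref{e:incl} and \eqref{e:ell}, $u\in x^\nu H^{\sigma+2}_\bfa$ for some $\nu$.
This controls $(1-\chi)u$, and by \eqref{e:comp} it shows that $\Delta_0u_j\in x^{w'}H^\sigma_\spl$. Uniform
elliptic regularity for the three operators above then gives $u_j\in x^wH^{\sigma+2}_\spl$. Each step comes
with its estimate, so the claim follows.

The proof of Theorem~\ref{t:main} now applies word for word. Besides Proposition~\ref{p:reg} and duality, it used
only Proposition~\ref{p:L2}, which involves just $L^2$ norms, and the compactness of the inclusion into
$x^{w-\epsilon}L^2$, which persists because $H^{m+2}_\spl\subset H^2_\bfa$ for $m\geq0$.
\end{proof}

\begin{remark}
The number $4$ in Theorem~\ref{t:main} cannot be lowered. Let $0<\mu<4$, choose $\psi\in\calC^\infty(Y)$ with
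$\Pi_\theta\psi=0$ and $0<\sup|\psi|<1$, and set
\[
J=1+\chi x^\mu\psi,\qquad g=J^{1/2}g_0 .
\]
Then \eqref{e:hyp} holds and $dV_g=J\,dV_0$. Let $v_S=\eta(r/S)$, where now $\eta\in\calC_0^\infty((1,2))$ is
nonnegative and not identically zero. For large $S$, the function
$\Delta v_S=(Jr)^{-1}\del_r(J^{1/2}\del_rv_S)$ is $\calO(S^{-3})$ and is supported in a set of volume
$\calO(S^2)$. Hence, for every $u\in x^cL^2$,
\[
\int(\Delta u)\,v_S\,dV_g=\int u\,\Delta v_S\,dV_g=\calO(S^{-c-2}).
\]
On the other hand, for $\gamma>c$ the function $f_\gamma=\chi x^\gamma\psi$ lies in
$\Pi_\theta^\perp x^{c-1}H^s_\bfa$ for all $s$, and
\[
\int f_\gamma v_S\,dV_g=C_\gamma S^{2-\gamma-\mu},\qquad C_\gamma>0,
\]
for large $S$. So no nontrivial linear combination of the $f_\gamma$ with $c<\gamma<c+4-\mu$ equals $\Delta u$ with
$u\in x^cL^2$. By \eqref{e:ell}, none equals $\Delta u$ with $u\in x^cH^{\sigma+2}_\bfa$ either. For this
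metric, therefore, \eqref{e:MZ} has infinite dimensional cokernel for all $c$ and $\sigma$. We make no claim
about the endpoint $\mu=4$.
\end{remark}

\end{document}
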